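# Quasi-Experimental Shift-Share Designs for Nonlinear Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shift-share instrument is valid when the means of its shocks are unrelated to the unobservables. Recentering a nonlinear formula of the shocks asks for more, because their variances, tails and mutual dependence can then also confound the estimate. We determine when exogenous means are enough. Every instrument that is valid under this restriction alone is a shift-share instrument whose shares may depend on earlier shocks. For every monotone formula we construct such an instrument, with estimation error of order $\sqrt{V/p}$. Here $V$ is the variance of the average formula and $p$ is the probability of the shock tails on which the formula is flat. No estimator of any kind improves on this rate in the worst case. For bounded, marginally *iid* shocks, exogenous means therefore suffice for all monotone formulas if and only if the shock distribution has an atom at each end of its support. For smooth functions of diffuse shift-share indices, we match the infeasible recentered estimator with no knowledge of the shock distribution. We also give finite-sample confidence sets for arbitrary formulas.

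## 1 Introduction

Many treatments and instruments are computed from a common set of shocks by a nonlinear formula. Market access aggregates changes in travel costs along shortest paths. Eligibility compares incomes with policy thresholds. Contagion measures ask whether a firm has lost every source of some input. In each case the shocks may be plausibly exogenous while exposure to them is not.

Two frameworks address such settings. For linear formulas, Borusyak, Hull, and Jaravel (2022; hereafter BHJ) obtain consistency from many uncorrelated shocks whose conditional *means* are unrelated to the unobservables. For general formulas, Borusyak and Hull (2023) subtract the formula's expectation over a known distribution of shocks, drawn independently of the unobservables. The second requirement is much stronger. If more volatile industries are on different trends, a recentered formula is generally invalid even when every shock has mean zero. The specified distribution can also matter a great deal for the estimates (Sheng and Torgovitsky 2026). Linearizing the formula restores the weaker requirement, but it can destroy the first stage.

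This paper asks whether the stronger requirement is necessary. We maintain only that each shock has mean zero given the unobservables and the shocks listed before it. We first show that the instruments valid under this assumption are exactly the *sequential shift-share instruments*, in which the exposure share of each shock may depend on earlier shocks. The shock-level equivalence of BHJ carries over to this class.

Our main results are matching upper and lower bounds for monotone formulas, with no restriction on how many shocks enter each formula or how they interact. Let $V$ be the variance of the average formula across observations. Under full independence the recentered estimator has error of order $\sqrt V$. Suppose the formula does not vary within the top and bottom $p$-tails of each shock, as happens with discrete or winsorized shocks. We construct an instrument that attains the rate $\sqrt{V/p}$ under mean independence alone, and we prove that no estimator does better over this class. For fixed $p$, the higher moments of the shocks can thus be confounded at no cost in rate. When $p=0$, there are monotone formulas for which the effect can be consistently estimated under independence but not under mean independence.

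The construction uses the marginal distribution of the observed shocks, though only for precision. In an extension we dispense with that distribution for smooth formulas, and obtain an estimator that is asymptotically equivalent to recentering by the true, unknown design. We also derive the efficiency bound for any given formula, show that our estimands have convex weights under heterogeneous effects, and provide finite-sample inference.

Our analysis builds on BHJ and on Adão, Kolesár, and Morales (2019), who study inference for linear formulas. Borusyak and Hull (2023) use monotonicity and the condition $V\to0$ to establish consistency with a known design. Borusyak and Hull (2026) and Borusyak, Hull, and Munro (2026) optimize instruments under that same assumption. Borusyak, Caceres Bravo, and Hull (2025) use first-order approximations, which need only the shock means, alongside exact formulas, which need the design. To our knowledge, no earlier work gives a first-stage guarantee or a lower bound for general nonlinear formulas under mean independence. Several of our tools are classical. Replacing a payoff by the gains from a sequence of fair bets is the idea behind quadratic hedging (Föllmer and Sondermann 1986). The converse in Proposition 1 is a version of martingale duality (Harrison and Pliska 1981), and is related to Hoeffding's (1977) description of unbiased estimators of zero.

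Some limits should be stated. We do not protect against misspecified shock means, so we do not resolve the sensitivity that Sheng and Torgovitsky find with binary shocks. Our rate for general monotone formulas requires an approximately known marginal distribution. Our confidence sets are for constant effects.

Section 2 introduces the setting and the equivalence result. Section 3 gives the main bounds, Section 4 the extensions, and Section 5 inference. Section 6 concludes. Longer proofs are in the Appendix.

## 2 Setting and Motivation

### 2.1 The Formula IV Setting

Observations $\ell=1,\dots,L$ have weights $e_\ell>0$ that sum to one, and satisfy

$$y_\ell=\beta x_\ell+\varepsilon_\ell,\qquad x_\ell=f_\ell(g)+\eta_\ell. \tag{1}$$

The shocks $g=(g_1,\dots,g_N)$ are observed and the formulas $f_\ell$ are known. The formulas incorporate each observation's exposure. We condition on them, so exposure may be arbitrarily related to the unobservables $(\varepsilon,\eta)$. Unless stated otherwise, $|\varepsilon_\ell|\le1$ and $|\eta_\ell|\le1$. Dependence across observations is unrestricted.

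Fix any ordering of the shocks and write $g_{<n}=(g_1,\dots,g_{n-1})$.

**Assumption 1** *(Mean-independent shocks)*: $\mathbb E[g_n\mid g_{<n},\varepsilon,\eta]=0$ for all $n$.

This strengthens the mutual uncorrelatedness that BHJ use for consistency, and weakens the mutual independence they use for inference. Conditional variances, skewness and tails may depend on the unobservables and on other shocks. Section 4.3 discusses unknown means.

### 2.2 Why Recentering and Linearization Can Fail

Suppose each observation has its own shock, and $\varepsilon_\ell$ is zero or one with equal probability. Let $g_\ell=0$ when $\varepsilon_\ell=0$, and let $g_\ell=\pm1$ at random otherwise. Assumption 1 holds. For the treatment $x_\ell=\mathbf 1[g_\ell=1]$, recentering by the correct marginal distribution has asymptotic bias $\mathrm{Cov}[x_\ell,\varepsilon_\ell]/\mathrm{Var}[x_\ell]=2/3$.

A linear instrument solves this example, but not the next. Let shocks be uniform on $\{-1,0,1\}$, and expose an observation to $3^k$ disjoint groups of $k$ shocks. Its treatment equals one if all shocks in some group equal one, as when every supplier of some input fails. (This is the "tribes" function of Ben-Or and Linial 1985.) As $k$ grows, the variance of the treatment stays bounded away from zero, while its covariance with each shock is at most $3^{-k}$. Its squared correlation with *any* fixed linear combination of the shocks is therefore $O(k3^{-k})$.

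### 2.3 Estimator Equivalence

We call $z_\ell$ a *sequential shift-share instrument* if

$$z_\ell=\sum_n s_{\ell n}g_n,\qquad s_{\ell n}\text{ a function of }g_{<n}. \tag{2}$$

The IV estimator is $\hat\beta=\sum_\ell e_\ell z_\ell y_\ell/\sum_\ell e_\ell z_\ell x_\ell$. For any variable $u_\ell$, write $R_n[u]=\sum_\ell e_\ell s_{\ell n}u_\ell$, and let $s_n=\sum_\ell e_\ell|s_{\ell n}|$.

**Proposition 1**

(a) The estimator equals $\sum_ng_nR_n[y]/\sum_ng_nR_n[x]$. If Assumption 1 holds, the shares are bounded and the shocks have finite variance, then for $u=\varepsilon$ or $u=\eta$,

$$\mathbb E\Big[\sum_\ell e_\ell z_\ell u_\ell\Big]=0,\qquad \mathbb E\Big[\Big(\sum_\ell e_\ell z_\ell u_\ell\Big)^2\Big]\le\mathbb E\Big[\sum_ns_n^2g_n^2\Big]. \tag{3}$$

(b) Let $P$ be a product of nondegenerate mean-zero distributions on $[-1,1]$. Suppose $z\in L^2(P)$ has mean zero under every distribution that has a bounded density with respect to $P$ and satisfies $\mathbb E[g_n\mid g_{<n}]=0$ for all $n$. Then $z$ has the form (2), $P$-almost surely.

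*Proof.* (a) Exchanging sums gives $\sum_\ell e_\ell z_\ell u_\ell=\sum_nR_n[u]g_n$. Under Assumption 1 the terms are martingale differences, and $|R_n[u]|\le s_n$.

(b) The orthogonal projection in $L^2(P)$ onto functions of the form (2) is

$$\Pi h=\sum_n\frac{\mathbb E_P[g_nh\mid g_{<n}]}{\mathbb E_P[g_n^2]}\,g_n. \tag{4}$$

For bounded $h$, the residual $h-\Pi h$ is bounded and satisfies $\mathbb E_P[g_n(h-\Pi h)\mid g_{<n}]=0$. For small $t$, the density proportional to $1+t(h-\Pi h)$ thus gives an admissible distribution. Hence $0=\mathbb E_P[z(h-\Pi h)]=\mathbb E_P[(z-\Pi z)h]$ for all bounded $h$, and $z=\Pi z$. ∎

With nonnegative shares, part (a) describes a shock-level IV regression of exposure-weighted outcomes on exposure-weighted treatments, weighted by $s_n$ and without a constant, as in BHJ. Part (b) says that there are no other valid instruments. What remains is to find shares that give a strong first stage while keeping the $s_n$ dispersed.

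## 3 A Quasi-Experimental Framework for Monotone Formulas

### 3.1 Range Shares and Consistency

The next two assumptions concern only observables. They are used for precision and play no role in validity.

**Assumption 2** *(Marginal shock distribution)*: Unconditionally on $(\varepsilon,\eta)$, the shocks are independent, with $g_n\sim P_n$ supported in $[-1,1]$ and $\mathbb E|g_n|\ge m>0$.

**Assumption 3** *(Monotone formulas)*: Each $f_\ell:[-1,1]^N\to[0,1]$ is nondecreasing in each shock.

Let $\underline g_n$ and $\overline g_n$ be the endpoints of the support of $P_n$. Averaging over later shocks with $P=\bigotimes_n P_n$, define

$$h_{\ell n}(u)=\mathbb E_P\big[f_\ell(g_{<n},u,g_{n+1},\dots,g_N)\mid g_{<n}\big],\qquad r_{\ell n}=h_{\ell n}(\overline g_n)-h_{\ell n}(\underline g_n).$$

The *range share* $r_{\ell n}\in[0,1]$ is the expected effect of moving shock $n$ from its lowest to its highest value, given the earlier shocks. It can be computed by simulation. Four quantities, all functions of $P$ and the formulas, summarize the design:

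$$v=\sum_\ell e_\ell\mathrm{Var}[f_\ell],\qquad V=\mathrm{Var}\Big[\sum_\ell e_\ell f_\ell\Big],$$

$$H=\mathbb E\sum_n\Big(\sum_\ell e_\ell r_{\ell n}\Big)^2,\qquad J=\sum_\ell e_\ell\,\mathbb E\sum_nr_{\ell n}^2.$$

The last two generalize the aggregate and local Herfindahl indices of BHJ. We say the formulas are *censored at level $p$* if, for each $n$, they do not vary with $g_n$ on some lower tail and on some upper tail of $P_n$, each of probability at least $p$. This holds for every formula when each $P_n$ has atoms of mass at least $p$ at both endpoints. It also holds for any formula of shocks that have been winsorized at their $p$ and $1-p$ quantiles.

To allow for approximation, let $s^\circ_{\ell n}$ be any functions of $g_{<n}$ with $r_{\ell n}/\kappa\le s^\circ_{\ell n}\le\kappa r_{\ell n}$ for some $\kappa\ge1$. We use these shares until an observation's instrument becomes very large:

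$$s_{\ell n}=s^\circ_{\ell n}\cdot\mathbf 1\Big[\max_{k<n}\Big|\sum_{j\le k}s^\circ_{\ell j}g_j\Big|\le K\Big],\qquad K=J^{1/3}V^{-1/6}. \tag{5}$$

**Proposition 2** Suppose Assumptions 1–3 hold and $v>0$. Then for every $t>0$, the estimator with shares (5) satisfies

$$\Pr\big(|\hat\beta-\beta|>t\big)\le\frac{16\kappa^4H}{(mvt)^2}+\frac{20\kappa^2}{mv}\Big(\sqrt H+(JV)^{1/3}\Big). \tag{6}$$

If the formulas are censored at level $p$, then $H\le2V/p$ and $J\le1/(2p)$. In that case $\hat\beta-\beta=O_p(\sqrt{V/p})$ whenever $V/p\to0$, with $m$ and $v$ bounded away from zero and $\kappa$ bounded.

*Proof.* See Appendix A.1.

The bound does not involve the number of shocks, the number that enter each formula, or the form of their interactions. It applies to both examples in Section 2.2. It also contains the two existing frameworks as special cases, apart from the cap in (5). For a linear formula and shocks with a common support, range shares are proportional to the original shares, and $H$ is proportional to the Herfindahl index of BHJ. For shocks equal to $\pm1$, the instrument is twice the recentered formula.

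The marginal distribution need not be exactly right. Suppose each formula involves at most $d$ shocks, and the shares are computed from distributions whose densities with respect to the $P_n$ lie in $[1/\lambda,\lambda]$. Then $\kappa=\lambda^d$ is admissible. Alternatively, suppose the true marginal distribution, possibly with dependent shocks, has density at most $\Gamma$ with respect to $P$. Then (6) holds with its right side multiplied by $\Gamma$, as shown in Appendix A.1.

### 3.2 A Matching Lower Bound

The factor $p^{-1/2}$ is a feature of the problem and not of our instrument.

**Proposition 3** Let $P_0$ be a mean-zero distribution on $[-1,1]$ with first absolute moment at least $m$. Let $T$ be an upper tail with $P_0(T)=p\in(0,m/4]$. Give each of $L$ equally weighted observations its own $k=\lfloor m/(4p)\rfloor$ shocks, marginally *iid* from $P_0$. Let $x_\ell=f_\ell(g)$ indicate that at least one of them lies in $T$.

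These formulas are monotone and censored at level $p$, with $m/32\le v\le1/4$ and $V=v/L$. For every estimator $\tilde\beta$, there is a distribution of the data satisfying (1) and Assumption 1 under which

$$\Pr\bigg(|\tilde\beta-\beta|\ge\min\bigg\{\frac14,\ \frac1{4\pi}\sqrt{\frac{mV}{p}}\bigg\}\bigg)\ge\frac14.$$

This holds even if $P_0$ is known and each shock is mean-independent of the errors and *all* other shocks.

*Proof.* See Appendix A.2.

The errors in the proof reveal whether an observation was at risk of a tail shock. For observations that were not at risk, a slight change in the rest of the distribution keeps the mean at zero. That change is spread over about $1/p$ shocks and is nearly undetectable.

Propositions 2 and 3 show that $\sqrt{V/p}$ is the minimax rate, and that $V/p\to0$ is the exact condition for uniform consistency over the class. They also answer the question we began with.

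**Corollary 1** Let the shocks be marginally *iid* from a nondegenerate mean-zero distribution $P_0$ on $[-1,1]$. The following are equivalent.

1. For every sequence of weights and monotone formulas with $V\to0$ and $v$ bounded away from zero, some estimator is consistent for $\beta$ uniformly over the distributions satisfying (1) and Assumption 1.
2. $P_0$ has an atom at each endpoint of its support.

*Proof.* Proposition 2 shows that the second statement implies the first.

If there is no atom at the upper endpoint, there are upper tails of arbitrarily small positive probability. Apply Proposition 3 with $Lp\to0$. Then $V\to0$ and $V/p\to\infty$, so no estimator is uniformly consistent.

If there is no atom at the lower endpoint, apply the same construction to $-g$ and use the nondecreasing formula $1-f_\ell(-g)$. This replaces $(\beta,\varepsilon_\ell)$ by $(-\beta,\varepsilon_\ell+\beta)$, and the errors in Appendix A.2 remain in $[-1,1]$. ∎

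Under full independence, by contrast, the recentered estimator is consistent under these conditions for every $P_0$. The stronger assumption is needed only because a formula can draw its variation from arbitrarily rare values of individual shocks.

## 4 Extensions

### 4.1 Smooth Formulas with an Unknown Shock Distribution

For smooth formulas we can drop Assumptions 2 and 3. Suppose that

$$f_\ell(g)=f_\ell(0)+\int\big(e^{i\omega'g}-1\big)\,\nu_\ell(d\omega),\qquad\int\|\omega\|_2\,|\nu_\ell|(d\omega)<\infty, \tag{7}$$

for complex measures $\nu_\ell$. This is the function class of Barron (1993). It includes smooth transformations of one or several shift-share indices, as well as network averages of such transformations.

The idea is to let a wild bootstrap of the earlier shocks (Liu 1988) stand in for the later ones. Draw independent uniform times $U_n$ and order the shocks by them. With independent standard normal $\xi_j$, set

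$$g^{(n)}_j=\mathbf 1[U_j<U_n]\;g_j\Big(1+\xi_j\sqrt{(1-U_n)/U_n}\Big),\qquad s_{\ell n}=\mathbb E_\xi\big[\partial_nf_\ell(g^{(n)})\big]. \tag{8}$$

These shares use only the formula and the observed shocks, and they are sequential in the order drawn.

**Proposition 4** Suppose that, given $(\varepsilon,\eta)$, the shocks are independent, with mean zero and fourth moments at most one. Their distributions are unknown and may depend on $(\varepsilon,\eta)$. Let $\tilde f_\ell=f_\ell(g)-\mathbb E[f_\ell(g)\mid\varepsilon,\eta]$ be the infeasible recentered formula.

(a) For any $c_\ell$ that are functions of $(\varepsilon,\eta)$, the instrument with shares (8) satisfies

$$\mathbb E\Big[\Big(\sum_\ell c_\ell(z_\ell-\tilde f_\ell)\Big)^2\,\Big|\,\varepsilon,\eta\Big]\le16\sum_n\Big(\sum_\ell|c_\ell|\rho_{\ell n}\Big)^2,$$

where $\rho_{\ell n}=\int|\omega_n|\min\{1,\|\omega\|_3\}\,|\nu_\ell|(d\omega)$.

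(b) Let $f_\ell=F(\sum_na_{\ell n}g_n)$, where $F'$ is the Fourier transform of an integrable function, $\sum_na_{\ell n}^2=1$, and $\max_{\ell,n}|a_{\ell n}|\to0$. Let $\hat\beta^{\mathrm{rec}}$ be the IV estimator that uses $\tilde f_\ell$, and suppose its first stage is bounded away from zero in probability. Then

$$\hat\beta-\hat\beta^{\mathrm{rec}}=o_p\big(\sqrt{H_a}\big),\qquad H_a=\sum_n\Big(\sum_\ell e_\ell|a_{\ell n}|\Big)^2.$$

*Proof.* See Appendix A.3.

Here $\sqrt{H_a}$ is the usual shift-share rate. At that scale, knowing the entire conditional distribution of the shocks adds nothing to the recentered estimator. The function $F$ need not be monotone, and overlap in exposure across observations is unrestricted.

### 4.2 Efficiency for a Given Formula

Range shares are optimal in the worst case over formulas. For a given formula, monotone or not, the efficient instrument is based on the projection (4). Let $f$ and $\Pi f$ stack the $f_\ell$ and $\Pi f_\ell$.

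**Proposition 5** Let $x=f(g)$ be bounded and let Assumption 2 hold. Consider a baseline distribution at which $\varepsilon\sim\mathcal N(0,\Omega)$ independently of $g$, with $\Omega$ nonsingular. Define $I=\mathbb E[(\Pi f)'\Omega^{-1}(\Pi f)]$.

For each $\delta>0$, there is a smooth family of distributions through the baseline, indexed by $\beta$ and satisfying Assumptions 1 and 2, whose Fisher information at the baseline is at most $I+\delta$. If $I>0$, the instrument $z=\Omega^{-1}\Pi f$ has approximate variance $\mathrm{Var}[z'\varepsilon]/\mathbb E[z'x]^2=1/I$.

*Proof.* Let $\psi(\varepsilon)$ be a smooth, bounded, odd approximation to $\Omega^{-1}\varepsilon$. At $\beta=\beta_0+t$, multiply the baseline density of $(g,\varepsilon)$ by $1-t\psi(\varepsilon)'(f-\Pi f)$. This leaves the marginal distribution of $g$ unchanged, because $\mathbb E\psi(\varepsilon)=0$. It preserves Assumption 1, as in the proof of Proposition 1(b).

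The score of $(g,y)$ at $t=0$ is $\varepsilon'\Omega^{-1}f-\psi(\varepsilon)'(f-\Pi f)$. As the approximation improves, this converges in $L^2$ to $\varepsilon'\Omega^{-1}\Pi f$, which has variance $I$. Finally, $\mathrm{Var}[z'\varepsilon]=\mathbb E[z'f]=I$ because $\Pi$ is an orthogonal projection. ∎

By the Cramér–Rao inequality, no locally unbiased estimator has variance below $1/I$. With a known design, the corresponding instrument is $\Omega^{-1}(f-\mathbb Ef)$ (Borusyak and Hull 2026). The value of the stronger assumption is thus the variation that $\Pi$ discards.

### 4.3 Heterogeneous Effects and Unknown Means

Let $y_\ell=y_\ell(x_\ell)$ and $x_\ell=x_\ell(g)$ for unknown bounded functions, with $x_\ell(\cdot)$ nondecreasing. Suppose each shock has mean zero given these functions and all other shocks. Let $\Delta_n$ denote the change in a variable when shock $n$ moves from zero to its realized value. A variable evaluated at $g_n=0$ is uncorrelated with $s_{\ell n}g_n$, so

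$$\frac{\mathbb E\sum_\ell e_\ell z_\ell y_\ell}{\mathbb E\sum_\ell e_\ell z_\ell x_\ell}=\frac{\mathbb E\sum_{\ell,n}w_{\ell n}\,(\Delta_ny_\ell/\Delta_nx_\ell)}{\mathbb E\sum_{\ell,n}w_{\ell n}},\qquad w_{\ell n}=e_\ell s_{\ell n}g_n\Delta_nx_\ell,$$

where terms with $\Delta_nx_\ell=0$ are omitted. The weights are nonnegative whenever the shares are. The estimand with shares (5) is therefore a convex average of causal effects, whichever distribution was used to compute them. This extends the interpretation in Proposition A1 of BHJ.

Next suppose the conditional mean in Assumption 1 is $q_n'\mu$, for fixed shock-level covariates $q_n\in\mathbb R^d$ and unknown $\mu$, and that conditional variances are at most one. Given shares that do not involve $\mu$, replace $\tilde g_n=g_n-q_n'\mu$ by its least-squares residual on $q_n$. Let $M_q$ be the projection onto the covariates. For any $u$, the replacement changes $\sum_\ell e_\ell z_\ell u_\ell$ by at most

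$$\max_\ell|u_\ell|\Big(\sum_ns_n^2\Big)^{1/2}\|M_q\tilde g\|_2.$$

The $\tilde g_n$ are uncorrelated, so $\mathbb E\|M_q\tilde g\|_2^2\le d$. For fixed $d$, the change is of the same order as the sampling error in (3).

## 5 Shock-Level Inference

Randomization inference needs the conditional distribution of the shocks, which Assumption 1 leaves unspecified. The martingale structure in Proposition 1 provides an alternative. For a hypothesized value $b$, a bound $\bar\sigma^2$ on the shock variances, and a fixed $c_0>0$, define

$$M(b)=\sum_nR_n[y-bx]\,g_n,\qquad Q(b)=\frac13\sum_nR_n[y-bx]^2\,(g_n^2+2\bar\sigma^2),$$

and $c(b)=c_0\max_\ell(y_\ell-bx_\ell)^2$. The confidence set is

$$\mathcal C=\bigg\{b:\ M(b)^2\le\big(Q(b)+c(b)\big)\log\frac{Q(b)+c(b)}{\alpha^2c(b)}\bigg\},$$

together with any $b$ for which $c(b)=0$.

**Proposition 6** Suppose Assumption 1 holds and $\mathbb E[g_n^2\mid g_{<n},\varepsilon,\eta]\le\bar\sigma^2$. Then $\Pr(\beta\in\mathcal C)\ge1-\alpha$ for any formulas and any sequential shares.

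In the setting of Proposition 2, take $\bar\sigma=1$ and $c_0=H$. If $H\to0$ and $JV\to0$, with $m$ and $v$ bounded away from zero and $\kappa$ bounded, then $\mathcal C$ has diameter $O_p(\sqrt H)$.

*Proof.* See Appendix A.4.

Coverage holds in finite samples, with weak instruments, and with shares computed from a wrong distribution. For censored formulas, the diameter is of the minimax order $\sqrt{V/p}$. Predetermined controls can be partialled out of $y$ and $x$ without affecting coverage, since the residualized errors are functions of $\varepsilon$.

## 6 Conclusion

The restriction on shock means that justifies a linear shift-share instrument also supports nonlinear formulas, once shares are allowed to depend on earlier shocks. For monotone formulas, its worst-case cost relative to full independence is a factor of $p^{-1/2}$, and this factor cannot be improved. Interactions among shocks do not affect the rate. Dependence on rare values of individual shocks does.

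These results distinguish three cases in practice. With discrete or winsorized shocks and a monotone formula, range shares attain the optimal rate. With a smooth formula of many small shocks, the bootstrap shares (8) require no distribution at all. With a formula driven by extreme tail events, a researcher must defend an assumption about those tails, because exogenous means may not be enough.

## Appendix: Proofs

### A.1 Proposition 2

**Lemma A1** Let $G\in[-1,1]$ have mean zero and $\mathbb E|G|\ge m$. Let $h$ be nondecreasing, with range $r$ between the endpoints of the support of $G$. Then:

1. $\mathrm{Var}[h(G)]\le r^2/4$.
2. $\mathrm{Var}[h(G)]\ge pr^2/2$ if $h$ is constant on lower and upper tails of probability at least $p$ each.
3. $r\,\mathbb E[Gh(G)]\ge(m/2)\mathrm{Var}[h(G)]$.

*Proof.* The first claim is standard. For the second, $h(G)$ takes each of its two extreme values with probability at least $p$, and their squared distances from any number sum to at least $r^2/2$.

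For the third, let $T$ be an upper set of probability $u$. If $T\subset(0,1]$ and $u>0$, then $\mathbb E[G\mid T]\ge\mathbb E[G\mid G>0]\ge\mathbb E[G_+]\ge m/2$. If $T\not\subset(0,1]$, its complement lies in $[-1,0)$ and the symmetric argument applies. In all cases $\mathbb E[G\mathbf 1_T]\ge(m/2)u(1-u)$.

Write $h$ as a constant plus $\int_0^r\mathbf 1_{T_a}\,da$, for upper sets $T_a$ of probability $u_a$. By the Minkowski and Cauchy–Schwarz inequalities,

$$\mathrm{Var}[h(G)]\le\Big(\int_0^r\sqrt{u_a(1-u_a)}\,da\Big)^2\le r\int_0^ru_a(1-u_a)\,da\le\frac{2r}m\,\mathbb E[Gh(G)].\qquad∎$$

**Notation.** Let $\mathbb E_n$, $\mathrm{Var}_n$ and $\mathrm{Cov}_n$ condition on $g_{<n}$ under $P$. Define the martingale $X_{\ell n}=h_{\ell n}(g_n)$, with $X_{\ell0}=\mathbb Ef_\ell$ and $X_{\ell N}=f_\ell$. Write

$$d_{\ell n}=X_{\ell n}-X_{\ell,n-1},\qquad \sigma^2_{\ell n}=\mathrm{Var}_n[d_{\ell n}],\qquad Z_{\ell n}=\sum_{j\le n}s_{\ell j}g_j.$$

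Each $d_{\ell n}$ is nondecreasing in $g_n$, so $\mathrm{Cov}_n[d_{\ell n},d_{\ell'n}]\ge0$. In particular, $v>0$ implies $V>0$. Also $|d_{\ell n}|\le1$ and $|Z_{\ell n}|\le K+\kappa$.

**Step 1: Herfindahl bounds.** The function $\sum_\ell e_\ell h_{\ell n}$ is nondecreasing with range $\sum_\ell e_\ell r_{\ell n}$, and $V=\sum_n\mathbb E\,\mathrm{Var}_n[\sum_\ell e_\ell d_{\ell n}]$. Lemma A1 gives $V\le H/4$, and under censoring it gives $H\le2V/p$. Applying it to each $\ell$ gives $J\le2v/p\le1/(2p)$ under censoring. By (3),

$$\mathbb E\Big[\Big(\sum_\ell e_\ell z_\ell u_\ell\Big)^2\Big]\le\kappa^2H\qquad\text{for }u=\varepsilon,\eta. \tag{9}$$

**Step 2: Decomposing the first stage.** Summation by parts gives

$$z_\ell f_\ell=\sum_n\big(X_{\ell,n-1}s_{\ell n}g_n+Z_{\ell,n-1}d_{\ell n}+s_{\ell n}g_nd_{\ell n}\big).$$

Hence $\sum_\ell e_\ell z_\ell f_\ell=A+T_1+T_2+T_3$, where

$$A=\sum_{\ell,n}e_\ell s_{\ell n}\mathbb E_n[g_nd_{\ell n}],\qquad T_1=\sum_{\ell,n}e_\ell X_{\ell,n-1}s_{\ell n}g_n,$$

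$$T_2=\sum_{\ell,n}e_\ell Z_{\ell,n-1}d_{\ell n},\qquad T_3=\sum_{\ell,n}e_\ell s_{\ell n}\big(g_nd_{\ell n}-\mathbb E_n[g_nd_{\ell n}]\big).$$

Each of $T_1,T_2,T_3$ is a sum over $n$ of martingale differences. Since $|X_{\ell n}|$, $|d_{\ell n}|$ and $|g_n|$ are at most one, $\mathbb ET_1^2\le\kappa^2H$ and $\mathbb ET_3^2\le\kappa^2H$. Since the conditional covariances are nonnegative,

$$\mathbb ET_2^2=\mathbb E\sum_n\sum_{\ell,\ell'}e_\ell e_{\ell'}Z_{\ell,n-1}Z_{\ell',n-1}\mathrm{Cov}_n[d_{\ell n},d_{\ell'n}]\le(K+\kappa)^2V.$$

**Step 3: Bounding $A$ below.** Let $\tau_\ell$ be the first $k$ at which $|\sum_{j\le k}s^\circ_{\ell j}g_j|>K$, or infinity if there is none. The third claim of Lemma A1 gives

$$A\ge\frac m{2\kappa}(W-W'),\qquad W=\sum_{\ell,n}e_\ell\sigma^2_{\ell n},\qquad W'=\sum_\ell e_\ell\sum_{n>\tau_\ell}\sigma^2_{\ell n}.$$

Given the shocks up to $\tau_\ell$, the expectation of $\sum_{n>\tau_\ell}\sigma^2_{\ell n}$ is a conditional variance of $f_\ell$, and so is at most $1/4$. Kolmogorov's maximal inequality gives $\sum_\ell e_\ell\Pr(\tau_\ell\le N)\le\kappa^2J/K^2$. Thus $\mathbb EW'\le\kappa^2J/(4K^2)$.

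**Step 4: Concentration of $W$.** Let $S=\sum_\ell e_\ell f_\ell^2$ and $T_4=\sum_{\ell,n}e_\ell(X_{\ell n}^2-\mathbb E_nX_{\ell n}^2)$. Telescoping $X_{\ell n}^2$ gives $S-\sum_\ell e_\ell X_{\ell0}^2=W+T_4$. Taking expectations and subtracting,

$$W-v=(S-\mathbb ES)-T_4.$$

Raising $g_n$ raises every $f_\ell$, and the square function is increasing and 2-Lipschitz on $[0,1]$. So raising $g_n$ increases each of $\sum_\ell e_\ell X_{\ell n}^2$ and $\mathbb E[S\mid g_{<n},g_n]$ by an amount between zero and twice the increase in $\sum_\ell e_\ell X_{\ell n}$. Both therefore have conditional variance at most $4\mathrm{Var}_n[\sum_\ell e_\ell d_{\ell n}]$. Summing over $n$ gives $\mathbb ET_4^2\le4V$ and $\mathrm{Var}[S]\le4V$. Hence $\mathbb E|W-v|\le4\sqrt V$.

**Step 5: Conclusion.** The first stage $D=\sum_\ell e_\ell z_\ell x_\ell$ satisfies $D\ge mv/(2\kappa)-B$, where

$$B=|T_1|+|T_2|+|T_3|+\Big|\sum_\ell e_\ell z_\ell\eta_\ell\Big|+\frac m{2\kappa}\big(|W-v|+W'\big).$$

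Using $m\le1\le\kappa$, $V\le H/4$, and $K\sqrt V=J/K^2=(JV)^{1/3}$,

$$\mathbb EB\le3\kappa\sqrt H+(K+\kappa+2)\sqrt V+\frac{\kappa J}{8K^2}\le5\kappa\Big(\sqrt H+(JV)^{1/3}\Big).$$

By Markov's inequality, $\Pr(D<mv/(4\kappa))$ is at most the second term of (6). Outside that event, $|\hat\beta-\beta|>t$ requires $|\sum_\ell e_\ell z_\ell\varepsilon_\ell|>tmv/(4\kappa)$. By (9), this has probability at most the first term of (6). ∎

Finally, suppose the true marginal distribution has density at most $\Gamma$ with respect to $P$. Then (9) holds with $\Gamma H$ in place of $H$. Every term of $B$ other than the one involving $\eta$ is a nonnegative function of $g$ alone, so its expectation grows by at most a factor $\Gamma$. The bound (6) is therefore multiplied by at most $\Gamma$.

### A.2 Proposition 3

We have $m/8\le kp\le1/4$. Thus $\Pr(f_\ell=1)=1-(1-p)^k$ lies in $[m/16,1/4]$, which gives the bounds on $v$. The formulas are independent across observations, so $V=v/L$. They are constant in each shock on $T$ and on its complement, so they are censored at level $p$.

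**Step 1: A mean-zero distribution that avoids the tail.** Let $G\sim P_0$. Since $\Pr(G>0)\ge\mathbb E[G_+]\ge m/2>p$, we have $T\subset(0,1]$. Define

$$\theta=\frac{\mathbb E[G\mathbf 1_T]}{\mathbb E[G_-]}\le\frac{2p}m,\qquad \lambda(u)=\frac{\mathbf 1[u\notin T]\,\big(1-\theta\mathbf 1[u<0]\big)}{1-\theta\Pr(G<0\mid G\notin T)}.$$

Then $k\theta\le1/2$, $\mathbb E[G\lambda(G)]=0$, $\mathbb E[\lambda(G)\mid G\notin T]=1$, and $\mathrm{Var}[\lambda(G)\mid G\notin T]\le\theta^2$.

For one observation, let $\Lambda=\prod_j\lambda(g_j)$, with the product over its $k$ shocks. Then $\Lambda=0$ when $f=1$, and $0\le\Lambda\le(1-\theta)^{-k}\le2$. Given $f=0$, the shocks are independent draws from $P_0$ conditioned on avoiding $T$. Hence

$$\mathbb E[(1-\Lambda)^2\mid f=0]\le(1+\theta^2)^k-1\le2k\theta^2\le\theta. \tag{10}$$

**Step 2: Two models.** Let $\phi(u)=2\cos^2(\pi u)\mathbf 1[|u|\le1/2]$, and set

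$$\delta=\min\bigg\{\frac12,\ \frac1{4\pi}\sqrt{\frac m{Lp}}\bigg\},\qquad\phi_b(u)=\phi(u+b),\qquad\bar\phi=\frac{\phi_0+\phi_\delta}2.$$

In model $b\in\{0,\delta\}$, we take $\beta=b$ and $\eta=0$, with independent observations. Shocks are *iid* from $P_0$. Given an observation's shocks, its error has density

$$q_b=(1-\Lambda)\phi_b+\Lambda\bar\phi=\bar\phi+(1-\Lambda)(\phi_b-\bar\phi).$$

This integrates to one. It is nonnegative because $|1-\Lambda|\le1$ and $|\phi_b-\bar\phi|\le\bar\phi$. It is supported in $[-1,1/2]$.

For each value of the error, the joint density of the error and the shocks is a linear combination of $1$ and $\prod_j\lambda(g_j)$. Both integrate to zero against $g_n\,dP_0(g_n)$. Thus each shock has mean zero given the errors and all other shocks.

**Step 3: The models are close.** The shocks have the same distribution in both models. When $f=1$, the outcome $y=b+\varepsilon$ has density $\phi$ in both. When $f=0$, it has density $q_b$, and

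$$\int(\sqrt{q_0}-\sqrt{q_\delta})^2\le\int\frac{(q_0-q_\delta)^2}{q_0+q_\delta}=(1-\Lambda)^2\int\frac{(\phi_0-\phi_\delta)^2}{\phi_0+\phi_\delta}\le2\pi^2\delta^2(1-\Lambda)^2.$$

The last step uses $(\phi_0-\phi_\delta)^2\le2(\sqrt{\phi_0}-\sqrt{\phi_\delta})^2(\phi_0+\phi_\delta)$ and $\int((\sqrt\phi)')^2=\pi^2$.

By (10) and subadditivity across independent observations, the squared Hellinger distance between the two distributions of the data is at most $4\pi^2\delta^2Lp/m\le1/4$. Their total variation distance is then at most $1/2$. By Le Cam's two-point argument, any estimator errs by at least $\delta/2$ with probability at least $1/4$ in one of the models. Substituting $1/L\ge4V$ completes the proof. ∎

### A.3 Proposition 4

Condition on $(\varepsilon,\eta)$ throughout.

(a) Given the times $U$, let $d_{\ell n}$ be the martingale increments of $f_\ell(g)$ in the order drawn. Then $z_\ell-\tilde f_\ell=\sum_n(s_{\ell n}g_n-d_{\ell n})$ is a sum of martingale differences. Both $s_{\ell n}$ and $d_{\ell n}$ are linear in $f_\ell$. By orthogonality and Minkowski's inequality, it suffices to show that the share $s$ and increment $d$ of shock $n$ for the function $e^{i\omega'g}$ satisfy

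$$\|sg_n-d\|_{L^2}\le4|\omega_n|\min\{1,\|\omega\|_3\}, \tag{11}$$

where the norm averages over both $g$ and $U$.

Let $t=U_n$ and $\chi_j=\mathbb Ee^{i\omega_jg_j}$. Define

$$\Phi=\exp\Big(i\sum_{U_j<t}\omega_jg_j\Big),\qquad a=\frac{1-t}t\sum_{U_j<t}\omega_j^2g_j^2,\qquad b=\sum_{U_j>t}\omega_j^2\,\mathbb Eg_j^2.$$

Then

$$s=i\omega_n\Phi e^{-a/2},\qquad d=\Phi\,(e^{i\omega_ng_n}-\chi_n)\prod_{U_j>t}\chi_j.$$

Centering does not increase the $L^2$ norm, so

$$\|e^{i\omega_ng_n}-\chi_n-i\omega_ng_n\|_{L^2}\le\|e^{i\omega_ng_n}-1-i\omega_ng_n\|_{L^2}\le2|\omega_n|\min\{1,\|\omega\|_3\}.$$

Since $g_n$ is independent of $(a,U)$ and $\mathbb Eg_n^2\le1$, (11) follows once we show

$$\Big\|e^{-a/2}-\prod_{U_j>t}\chi_j\Big\|_{L^2}\le2\min\{1,\|\omega\|_3\}. \tag{12}$$

This is immediate if $\|\omega\|_3>1$. Otherwise, a Taylor expansion gives $|\chi_j-e^{-\omega_j^2\mathbb Eg_j^2/2}|\le|\omega_j|^3$. The product in (12) is therefore within $\|\omega\|_3^3\le\|\omega\|_3$ of $e^{-b/2}$.

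Given $t$, the difference $a-b$ is a sum over $j\ne n$ of independent mean-zero terms, with second moments at most $\omega_j^4/t$. Since $|e^{-a/2}-e^{-b/2}|^2\le|a-b|/2$,

$$\mathbb E|e^{-a/2}-e^{-b/2}|^2\le\int_0^1\frac{\|\omega\|_4^2}{2\sqrt t}\,dt=\|\omega\|_4^2\le\|\omega\|_3^2.$$

This proves (12).

(b) Write $F'(u)=\int e^{iwu}\zeta(w)\,dw$ with $\zeta$ integrable. Then (7) holds, with $\nu_\ell$ the image of $\zeta(w)\,dw/(iw)$ under $w\mapsto w\,a_\ell$. Since $\|a_\ell\|_3^3\le\max_n|a_{\ell n}|$, dominated convergence gives $\rho_{\ell n}\le\delta_L|a_{\ell n}|$ for some $\delta_L\to0$.

By part (a) with $c_\ell=e_\ell\varepsilon_\ell$, the numerators of $\hat\beta-\beta$ and $\hat\beta^{\mathrm{rec}}-\beta$ differ by $O_p(\delta_L\sqrt{H_a})$. Part (a) also gives $\|z_\ell-\tilde f_\ell\|_{L^2}\le4\delta_L$ for each $\ell$. Because $F$ is Lipschitz, the $x_\ell$ are uniformly bounded in $L^2$, so the denominators differ by $o_p(1)$. Lipschitz continuity also gives $\|d_{\ell n}\|_{L^2}\le|a_{\ell n}|\sup|F'|$, so the numerator of $\hat\beta^{\mathrm{rec}}-\beta$ is $O_p(\sqrt{H_a})$. The claim follows. ∎

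### A.4 Proposition 6

We use the inequality $e^{u-u^2/6}\le1+u+u^2/3$, valid for all real $u$ (Delyon 2009). It holds because $\log(1+u+u^2/3)-u+u^2/6$ vanishes at zero and has derivative $u^3/(9+9u+3u^2)$.

Condition on $(\varepsilon,\eta)$, which fixes $c=c(\beta)$. We may assume $c>0$. Applying the inequality to $u=\lambda R_n[\varepsilon]g_n$ for each $n$ in turn gives

$$\mathbb E\exp\big(\lambda M(\beta)-\lambda^2Q(\beta)/2\big)\le1\qquad\text{for all real }\lambda.$$

Following the method of mixtures (de la Peña, Klass, and Lai 2004), integrate over $\lambda\sim\mathcal N(0,1/c)$ to obtain

$$\mathbb E\bigg[\sqrt{\frac c{Q(\beta)+c}}\,\exp\frac{M(\beta)^2}{2(Q(\beta)+c)}\bigg]\le1.$$

Markov's inequality gives the coverage claim.

For the diameter, let $G=1+\sum_ns_n^2/H=O_p(1)$. For every $b$,

$$Q(b)+c(b)\le G\,c(b),\qquad c(b)\le H(1+2|b-\beta|)^2,\qquad M(b)=M(\beta)-(b-\beta)D.$$

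Each $b\in\mathcal C$ therefore satisfies

$$|b-\beta|\,|D|\le|M(\beta)|+\sqrt{HG\log(G/\alpha^2)}\,\big(1+2|b-\beta|\big).$$

By Appendix A.1, $M(\beta)=O_p(\sqrt H)$, and $D\ge mv/(4\kappa)$ with probability approaching one. Rearranging gives $\sup_{b\in\mathcal C}|b-\beta|=O_p(\sqrt H)$. ∎
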